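\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}
\title[Sharp large deviations for Fourier transforms]{Sharp large deviation estimates for the Fourier transforms of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on $\real^d$ that is not carried by a hyperplane, and put $\ell=\varlimsup_{|\xi|\to\infty}|\F\mu(\xi)|$. We prove that
\[
\varlimsup_{t\to\infty}\frac1t\log\Leb\{|\xi|\le e^t\mid |\F\mu(\xi)|\ge e^{-ct}\}
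=\left(\frac{1}{\log(1/\ell)}+o(1)\right)c\log\frac1c
\]
as $c\to+0$. We also prove that the whole set $\{\xi\in\real^d\mid|\F\mu(\xi)|\ge\delta\}$ has volume at most polynomial in $1/\delta$ if and only if $\F\mu$ has logarithmic decay. In that case some convolution power of $\mu$ has a continuous density. Otherwise all of them are singular.
\end{abstract}
\maketitle

\section{Introduction}
A self-similar measure is a probability measure $\mu$ with $\mu=\sum_i p_i\cdot\mu\circ S_i^{-1}$, for finitely many contracting similarities $S_i$ and positive weights $p_i$. Its Fourier transform $\F\mu$ need not vanish at infinity, but it is large only at few frequencies. This is measured by
\begin{equation}\label{eq:R}
R(c\,;\mu)=\varlimsup_{t\to\infty}\frac1t\log\Leb\,E(t,c),\qquad
E(t,c)=\{|\xi|\le e^t\mid|\F\mu(\xi)|\ge e^{-ct}\}.
\end{equation}
Tsujii \cite{Ts} proved that every non-trivial self-similar measure on the line satisfies
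\begin{equation}\label{eq:Ts}
\lim_{c\to+0}R(c\,;\mu)=0.
\end{equation}
This paper is about the speed of this convergence.

A heuristic computation for the natural measure on the middle-third Cantor set shows what to expect. In that case
\[
|\F\mu(\xi)|=\prod_{j=1}^\infty|\cos(3^{-j}\xi)|,
\]
and this takes one and the same value $\ell_0\in(0,1)$ at all the frequencies $3^n\pi$, $n\ge0$. At a sum of $k$ such frequencies with widely spaced exponents, the value is about $\ell_0^k$. Below $e^t=3^N$ there are about $\binom Nk$ such sums, and the threshold $e^{-ct}$ allows $k\approx ct/\log(1/\ell_0)$. So $R(c\,;\mu)$ should be at least about $c\log(1/c)/\log(1/\ell_0)$ for small $c$. The computation depends entirely on the failure of $\F\mu$ to decay, and it suggests two questions about general self-similar measures.
\begin{itemize}
\item[(A)] Is the coefficient of $c\log(1/c)$ in $R(c\,;\mu)$ determined by the size of $\F\mu$ at infinity?
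\item[(B)] How much smaller is the set of exceptional frequencies when $\F\mu$ decays, even slowly?
\end{itemize}

For homogeneous systems on the line, that is, when all the $S_i$ have the same linear part, \eqref{eq:Ts} goes back to the argument of Kaufman \cite{Ka}. Mosquera and Shmerkin \cite{MS} made that argument quantitative, and their bound gives $R(c\,;\mu)=O(c\log(1/c))$. The method of Baker and Banaji \cite{BB1} yields explicit upper bounds for non-homogeneous systems on the line as well. Khalil \cite{Kh} proved \eqref{eq:Ts}, in an effective form, for affinely non-concentrated measures on $\real^d$. We refer to \cite{BKS} for an account of these results. They are upper bounds which make no use of the decay of $\F\mu$, and to our knowledge neither question has been answered, even for homogeneous systems.

We answer (A) affirmatively in every dimension. For (B), we show that logarithmic decay already makes the cutoff $|\xi|\le e^t$ unnecessary, and that no weaker decay does.

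\section{Results}
Let $d\ge1$ and let $\A$ be a finite set. For $i\in\A$, let
\[
S_i:\real^d\to\real^d,\qquad S_i(x)=a_iO_ix+b_i,
\]
where $0<a_i<1$, $O_i$ is an orthogonal matrix and $b_i\in\real^d$. Let $p_i>0$ with $\sum_ip_i=1$, and let $\mu$ be the corresponding self-similar measure. Our only assumption is that its support $K$ is not contained in an affine hyperplane. For $d=1$ this means that $K$ is not a point, as in \cite{Ts}. We put
\[
\F\mu(\xi)=\int\exp(-\sqrt{-1}\,\xi\cdot x)\,d\mu(x),\qquad
\ell=\varlimsup_{|\xi|\to\infty}|\F\mu(\xi)|.
\]
We define $R(c\,;\mu)$ by \eqref{eq:R}, and $\underline R(c\,;\mu)$ by the same formula with the lower limit.

\begin{Theorem}\label{th:A}
We have $\ell<1$ and
\[
\lim_{c\to+0}\frac{R(c\,;\mu)}{c\log(1/c)}
=\lim_{c\to+0}\frac{\underline R(c\,;\mu)}{c\log(1/c)}
=\frac1{\log(1/\ell)},
\]
where the right hand side is read as $0$ if $\ell=0$.
\end{Theorem}

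Thus the order $c\log(1/c)$ is attained exactly when $\ell>0$. This is an arithmetic phenomenon. For orientation preserving systems on the line, it forces all the $a_i^{-1}$ to be powers of one Pisot number \cite{LS,Br}; see \cite{Ra} for higher dimensions.

Theorem \ref{th:A} also gives the exponential rate at which the convolution powers $\mu^{*k}$ flatten. Recall that the lower correlation dimension of a compactly supported probability measure $\nu$ can be written as
\[
\dim_2\nu=d-\varlimsup_{t\to\infty}\frac1t\log\int_{|\xi|\le e^t}|\F\nu(\xi)|^2\,d\xi
\]
(see for instance \cite[Section 2]{BY}).

\begin{Corollary}\label{cor:dim}
$\lim_{k\to\infty}(d-\dim_2\mu^{*k})^{1/k}=\ell^2$.
\end{Corollary}

The second theorem concerns question (B).

\begin{Theorem}\label{th:B}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is $\alpha>0$ such that $|\F\mu(\xi)|=O((\log|\xi|)^{-\alpha})$ as $|\xi|\to\infty$.
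\item[(ii)] There are $C,\kappa>0$ such that
\[
\Leb\{\xi\in\real^d\mid|\F\mu(\xi)|\ge\delta\}\le C\delta^{-\kappa}\qquad\mbox{for all $0<\delta\le1$.}
\]
\item[(iii)] For some $k\ge1$, the measure $\mu^{*k}$ has a continuous density.
\item[(iv)] For some $k\ge1$, the measure $\mu^{*k}$ is not singular to the Lebesgue measure.
\end{itemize}
If they hold, then $R(c\,;\mu)\le\kappa c$ for all $c>0$.
\end{Theorem}

Condition (i) by itself confines the set in (ii) only to a ball of radius $\exp(C\delta^{-1/\alpha})$. It has been verified in case (a) below by Li and Sahlsten \cite{LS} for $d=1$ and by Baker, Khalil and Sahlsten \cite{BKS} for all $d$, and in case (b) by Varj\'u and Yu \cite{VY}. So we obtain

\begin{Corollary}\label{cor:ex}
The conclusions {\rm(ii)} and {\rm(iii)} hold in each of the following cases.
\begin{itemize}
\item[(a)] For some $i,j\in\A$, the number $\log a_i/\log a_j$ is irrational and not Liouville. This is so, for example, if $a_i=1/2$ and $a_j=1/3$.
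\item[(b)] $d=1$ and $S_i(x)=\theta^{-n_i}x+b_i$, where the positive integers $n_i$ have greatest common divisor $1$ and $\theta>1$ is an algebraic integer that is neither Pisot nor Salem.
\end{itemize}
\end{Corollary}

In the other direction, Baker and Banaji \cite{BB2} constructed self-similar measures with $\ell=0$ for which (i) fails. By Theorem \ref{th:B}, all their convolution powers are singular.

\begin{Remark}
The closest earlier result to Theorem \ref{th:B} is due to Kittle and Kogler \cite{KK}: an absolutely continuous self-similar measure has a density in $L^p$ for some $p>1$. This gives (ii) and (iii) when $\mu$ itself is absolutely continuous. It also gives (iv)$\Rightarrow$(ii) for homogeneous systems, because then $\mu^{*k}$ is self-similar. We do not use it.
\end{Remark}

\begin{Remark}
The upper bounds in Theorem \ref{th:A} and in (ii) are proved for the number of unit cubes that meet the set in question. We do not decide whether $R=\underline R$, nor do we find the exact order of $R(c\,;\mu)$ when $\ell=0$.
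\end{Remark}

\section{Proof}
We attach to each frequency $\xi$ a non-decreasing sequence $Y_n(\xi)$ lying between $|\F\mu(\xi)|$ and $1$. The main estimates say that, over a range of scales on which this sequence grows little, there are few possibilities for $\xi$, however long the range is. The upper bounds follow by cutting the scales into such ranges and counting the possible cuts, as in the Erd\H{o}s--Kahane argument used in \cite{Ka,MS}.

\subsection{Preliminaries}
Fix a point $x_0\in K$ and an integer $r\ge4$ with $a_i\ge1/r$ for all $i$. Put $D=\operatorname{diam}K$. Note that $|\F\mu|$ is $D$-Lipschitz.

For a word $w=w_1\cdots w_n$ with letters in $\A$, let $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$, and write $a_wO_w$ for its linear part. For $0<s\le1$, let $W(s)$ be the set of words $w$ such that $a_w\le s$ and no proper prefix of $w$ has this property. In particular $W(1)$ consists of the empty word. We have
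\[
s/r<a_w\le s\qquad\mbox{for $w\in W(s)$.}
\]
Equip $\Omega=\A^{\mathbb N}$ with the Bernoulli measure of weights $p_i$. The random point
\[
X(\omega)=\lim_{n\to\infty}S_{\omega_1\cdots\omega_n}(x_0)
\]
has law $\mu$. The cylinders $[w]$, $w\in W(s)$, form a finite partition of $\Omega$, and the conditional law of $X$ on $[w]$ is $\mu\circ S_w^{-1}$. Hence the functions $e_\xi=\exp(-\sqrt{-1}\,\xi\cdot X)$ satisfy $\E e_\xi=\F\mu(\xi)$ and
\begin{equation}\label{eq:cyl}
\bigl|\E(e_\xi\mid[w])\bigr|=|\F\mu(a_wO_w^{T}\xi)|.
\end{equation}
For an integer $L$, we set
\[
\phi(L)=\sup\{|\F\mu(\xi)|\mid|\xi|\ge r^{L-1}\}.
\]
This sequence is non-increasing and tends to $\ell$ as $L\to\infty$.

\begin{Lemma}\label{lm:zeta}
For every integer $L$ there is $\zeta_L\in\real^d$ with $r^{L-1}\le|\zeta_L|\le r^L$ and $|\F\mu(\zeta_L)|=\phi(L)$. Moreover $\ell<1$.
\end{Lemma}
\begin{proof}
Let $|\xi|>r^L$ and $s=r^L/|\xi|$. By \eqref{eq:cyl}, some $w\in W(s)$ satisfies $|\F\mu(\xi)|\le|\F\mu(a_wO_w^T\xi)|$, and $r^{L-1}<|a_wO_w^T\xi|\le r^L$. So $\phi(L)$ is the maximum of $|\F\mu|$ on the compact shell $r^{L-1}\le|\xi|\le r^L$.

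Now take $L$, possibly negative, with $r^LD<2\pi$. If $\phi(L)=1$, then $\zeta_L\cdot x$ is constant modulo $2\pi$ on $K$. It varies by less than $2\pi$ on $K$, so it is constant there, contrary to our assumption. Hence $\ell\le\phi(L)<1$.
\end{proof}

Let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For $n\ge0$, let $P_n$ be the conditional expectation with respect to the partition given by $W(r^{-n})$. These partitions become finer as $n$ grows, and $P_0=\E$. From \eqref{eq:cyl} we get the pointwise bound
\begin{equation}\label{eq:high}
|P_ne_\eta|\le\phi(L)\qquad\mbox{if $|\eta|\ge r^{n+L}$.}
\end{equation}
Let $X_n$ be equal to $S_w(x_0)$ on $[w]$, for $w\in W(r^{-n})$. On $[w]$ the points $X$, $X_n$, $X_{n+1}$ all lie in $S_w(K)$, so that
\begin{equation}\label{eq:low}
|X-X_n|\le Dr^{-n},\qquad|X_{n+1}-X_n|\le Dr^{-n}.
\end{equation}
In particular $\|e_\xi-P_ne_\xi\|\le D|\xi|r^{-n}$.

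\subsection{The auxiliary quantity $Y_n(\cdot)$}
The norm $\|P_ne_\xi\|$ increases from $|\F\mu(\xi)|$ to $1$ with $n$. We would like its logarithm to be nearly constant in $\xi$ at scales below $r^n$, but this fails near its zeros. We therefore use
\[
Y_n(\xi)=\sup_{k\ge0}2^{-k}\|P_{n+k}e_\xi\|>0.
\]
This regularization is an $L^2$ version of the one introduced for the same purpose in \cite{Ts}. The definition gives
\begin{equation}\label{eq:Y}
|\F\mu(\xi)|\le\|P_ne_\xi\|\le Y_n(\xi)\le Y_{n+1}(\xi)\le\min\{1,2Y_n(\xi)\}.
\end{equation}

\begin{Lemma}\label{lm:Lip}
For $n\ge0$ and $\xi,\eta\in\real^d$, we have
\begin{align}
\bigl\|P_n\bigl(e_\eta\cdot(e_\xi-P_ne_\xi)\bigr)\bigr\|&\le4D|\eta|r^{-n}\,Y_n(\xi),\label{eq:tail}\\
Y_n(\xi+\eta)&\le(1+4D|\eta|r^{-n})\,Y_n(\xi).\label{eq:Lip}
\end{align}
\end{Lemma}
\begin{proof}
Put $f=e_\xi-P_ne_\xi$ and $v_j=\exp(-\sqrt{-1}\,\eta\cdot X_j)$. By \eqref{eq:low}, we have $|v_{j+1}-v_j|\le D|\eta|r^{-j}$ and $e_\eta=v_n+\sum_{j\ge n}(v_{j+1}-v_j)$. Now $P_n(v_nf)=v_nP_nf=0$, while for $j\ge n$
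\[
\|P_n((v_{j+1}-v_j)f)\|\le\|(v_{j+1}-v_j)P_{j+1}f\|\le D|\eta|r^{-j}\|P_{j+1}e_\xi\|\le D|\eta|r^{-j}2^{j+1-n}Y_n(\xi).
\]
Summing over $j$ and using $r\ge4$, we get \eqref{eq:tail}. Applying it with $n+k$ in place of $n$ gives
\[
\|P_{n+k}e_{\xi+\eta}\|\le\|P_{n+k}e_\xi\|+4D|\eta|r^{-n}Y_{n+k}(\xi).
\]
Multiply by $2^{-k}$ and use $2^{-k}Y_{n+k}\le Y_n$ to obtain \eqref{eq:Lip}.
\end{proof}

\subsection{The main estimates}
Let $\Xi_n$ be the partition of $\real^d$ into the cubes $r^n(z+[0,1)^d)$, $z\in\mathbb Z^d$, and let $\N_n(E)$ be the number of cubes of $\Xi_n$ that meet a set $E$. We call a set $s$-separated if its points are at mutual distance at least $s$. If every $r^n$-separated subset of $E$ has at most $M$ points, then $\N_n(E)\le3^dM$.

For $0\le n\le n'$ and $0<\delta\le1$, we set
\[
G(n,n',\delta)=\{\xi\in\real^d\mid Y_n(\xi)\ge\delta\,Y_{n'}(\xi)\}.
\]
For $n\le m\le n'$, the definition of $Y_n$ gives $Y_n(\xi)\le\max\{\|P_me_\xi\|,2^{n-m}Y_{n'}(\xi)\}$. Therefore
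\begin{equation}\label{eq:G}
\|P_me_\xi\|\ge\delta\,Y_{n'}(\xi)\qquad\mbox{if $\xi\in G(n,n',\delta)$, $m\le n'$ and $2^{n-m}<\delta$.}
\end{equation}

The first estimate is responsible for the exact constant in Theorem \ref{th:A}.

\begin{Lemma}\label{lm:A}
For every $\rho\in(\ell,1)$ there is $M\ge1$ such that
\[
\N_n(G(n,n',\rho)\cap Q)\le M\qquad\mbox{for all $0\le n\le n'$ and $Q\in\Xi_{n'}$.}
\]
\end{Lemma}
\begin{proof}
Take $\epsilon>0$ with $\ell+3\epsilon\le\rho/(1+\epsilon)$, and then an integer $B\ge1$ with
\[
2^{-B}<\rho,\qquad\phi(B)\le\ell+\epsilon,\qquad4Dr^{1-B}\le\epsilon.
\]
Write $G=G(n,n',\rho)$. Fix $\xi\in\real^d$ and put $Y=Y_{n'}(\xi)$. We call an integer $j\in[n+2B,n'-B]$ \emph{occupied} if there is $\eta$ with $r^j\le|\eta|<r^{j+1}$ and $\xi+\eta\in G$. We first show that at most $2B/\epsilon^2$ integers are occupied.

Let $j$ and $\eta$ be as above. By \eqref{eq:G} and \eqref{eq:Lip},
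\[
\|P_{j-B}e_{\xi+\eta}\|\ge\rho\,Y_{n'}(\xi+\eta)\ge\frac{\rho}{1+\epsilon}Y\ge(\ell+3\epsilon)Y.
\]
For an upper bound, we multiply the identity
\[
e_\xi=P_{j-B}e_\xi+(P_{j+B}-P_{j-B})e_\xi+(e_\xi-P_{j+B}e_\xi)
\]
by $e_\eta$ and apply $P_{j-B}$. The first term becomes $P_{j-B}e_\eta\cdot P_{j-B}e_\xi$, which has norm at most $(\ell+\epsilon)Y$ by \eqref{eq:high}. The third has norm at most $\epsilon Y$, by \eqref{eq:tail} at level $j+B$. Hence
\[
\|(P_{j+B}-P_{j-B})e_\xi\|\ge\epsilon Y.
\]
On the other hand, martingale differences are orthogonal, so that
\[
\sum_{n+2B\le j\le n'-B}\|(P_{j+B}-P_{j-B})e_\xi\|^2\le2B\|P_{n'}e_\xi\|^2\le2BY^2.
\]
This gives the bound on the number of occupied integers.

Now let $\Lambda\subset G\cap Q$ be $r^n$-separated. The distances between its points lie in $[r^n,\sqrt d\,r^{n'}]$. So, with $J=\lceil2B/\epsilon^2\rceil+3B+d$, the set $\Lambda$ has the following property.
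\begin{itemize}
\item[$(*_J)$] For every $\xi\in\Lambda$, the integers $\lfloor\log_r|\xi'-\xi|\rfloor$ with $\xi'\in\Lambda\setminus\{\xi\}$ take at most $J$ values.
\end{itemize}
Take $C_0=C_0(r,d)$ such that any subset of $\real^d$ of diameter $\Delta$ is a union of $C_0$ pieces of diameter at most $\Delta/(2r)$. We claim that a finite set with $(*_J)$ has at most $C_0^J$ points. This is clear if $J=0$ or if the set has at most one point. Otherwise let $\Delta>0$ be its diameter and cut it into such pieces. Every point $\xi$ is at distance at least $\Delta/2$ from some other point of the set, and the corresponding integer does not occur within the piece containing $\xi$. So each piece satisfies $(*_{J-1})$, and the claim follows by induction. The lemma holds with $M=3^dC_0^J$.
\end{proof}

For Theorem \ref{th:B} we need a bound that is polynomial in the threshold. It comes from the Hal\'asz--Montgomery form of Bessel's inequality (see \cite{Mo}), applied conditionally.

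\begin{Lemma}\label{lm:B}
There is $C_1=C_1(d,D)$ with the following property. Let $0<\delta\le1$, and let $L\ge1$ be an integer with $2^{-L}<\delta$ and $\phi(L)\le\delta^2/8$. Then
\[
\N_{n+2L}(G(n,n',\delta)\cap Q)\le C_1\delta^{-d-2}\qquad\mbox{for all $n\ge0$, $n'\ge n+2L$ and $Q\in\Xi_{n'}$.}
\]
\end{Lemma}
\begin{proof}
Cut $Q$ into $O(\delta^{-d})$ pieces of diameter at most $\delta r^{n'}/(16D)$. Fix one piece and a point $\xi$ in it. Let $\xi+\eta_1,\dots,\xi+\eta_M$ be $r^{n+2L}$-separated points of $G(n,n',\delta)$ in this piece. It is enough to show $M\le8/\delta^2$.

Put $m=n+L$, $Y=Y_{n'}(\xi)$, $g=P_{n'}e_\xi$ and $f_i=P_m(e_{\eta_i}g)$. By \eqref{eq:G} and \eqref{eq:Lip}, we have $\|P_me_{\xi+\eta_i}\|\ge3\delta Y/4$. By \eqref{eq:tail} at level $n'$, we have $\|P_me_{\xi+\eta_i}-f_i\|\le\delta Y/4$. Hence
\[
\Sigma:=\sum_{i=1}^M\|f_i\|^2\ge M\delta^2Y^2/4.
\]
Since $P_mf_i=f_i$, we may write $\Sigma=\E\bigl(g\sum_ie_{\eta_i}\overline{f_i}\bigr)$. Further $|\eta_i-\eta_j|\ge r^{m+L}$ for $i\ne j$, so \eqref{eq:high} gives
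\[
\Bigl\|\sum_ie_{\eta_i}\overline{f_i}\Bigr\|^2=\sum_{i,j}\E\bigl(\overline{f_i}f_j\,P_me_{\eta_i-\eta_j}\bigr)
\le\Sigma+\phi(L)\Bigl(\sum_i\|f_i\|\Bigr)^2\le(1+M\phi(L))\Sigma.
\]
As $\|g\|\le Y$, the Cauchy--Schwarz inequality yields $\Sigma\le(1+M\phi(L))Y^2$. Thus $M\delta^2/4\le1+M\delta^2/8$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
We have seen in Lemma \ref{lm:zeta} that $\ell<1$.

\subsubsection*{The upper bound}
Fix $\rho\in(\ell,1)$, put $h=\log(1/\rho)$ and let $M$ be as in Lemma \ref{lm:A}. For $t>0$, let $N$ be the least integer with $r^N>e^t$, so that $\N_N(E(t,c))\le2^d$. To each $\xi\in E(t,c)$ we associate integers $0=n_0<n_1<\dots<n_k=N$ as follows. Given $n_{i-1}<N$, let $n_i$ be the least $n\in(n_{i-1},N]$ with $Y_{n_{i-1}}(\xi)<\rho\,Y_n(\xi)$, and let $n_i=N$ if there is none. From \eqref{eq:Y} we have $e^{-ct}\le Y_0(\xi)\le\rho^{k-1}$, that is, $k-1\le ct/h$.

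Let $E'$ be the set of those $\xi\in E(t,c)$ that produce a given sequence. Then $E'\subset G(n_{i-1},n_i-1,\rho)$ for $1\le i\le k$, and Lemma \ref{lm:A} gives
\[
\N_{n_{i-1}}(E')\le M\,\N_{n_i-1}(E')\le r^dM\,\N_{n_i}(E').
\]
Hence $\N_0(E')\le2^d(r^dM)^k$. Summing over the sequences, we obtain
\[
\Leb\,E(t,c)\le\N_0(E(t,c))\le2^d(r^dM)^{1+ct/h}\sum_{j\le ct/h}\binom Nj.
\]
We have $\sum_{j\le x}\binom Nj\le(eN/x)^x$ for $0<x\le N$, and $N/t\to1/\log r$. Therefore
\begin{equation}\label{eq:upper}
R(c\,;\mu)\le\frac ch\log\frac Ac\qquad\mbox{for $0<c\le\dfrac h{\log r}$, where $A=\dfrac{e\,h\,r^dM}{\log r}$.}
\end{equation}
Letting $c\to+0$ and then $\rho\to\ell$, we get the required upper bound.

\subsubsection*{The lower bound}
For large $t$ the set $E(t,c)$ contains a fixed ball around the origin, so $\underline R(c\,;\mu)\ge0$. This settles the case $\ell=0$. Suppose that $\ell>0$, put $h=\log(1/\ell)$ and fix $0<\epsilon<1$. For large $t$, let $N=\lfloor t/(3\log r)\rfloor$ and let $k$ be the largest even integer with $\ell^k/4\ge e^{-ct}$. As $t\to\infty$, we have $k/t\to c/h$ and $k/N\to3c\log r/h$. We take $c$ so small that, for all large $t$,
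\begin{equation}\label{eq:small}
k\le N\quad\mbox{and}\quad2^k(k/N)^{\epsilon k}\le\ell^k/4.
\end{equation}

Let $\eta_j=\zeta_{2j}$ for $1\le j\le N$, with $\zeta_L$ as in Lemma \ref{lm:zeta}. Since
\[
|\eta_j|-2\sum_{i<j}|\eta_i|\ge r^{2j-2}\Bigl(r-\frac{32}{15}\Bigr)>1,
\]
the $3^N$ sums $\sum_j\tau_j\eta_j$ with $\tau_j\in\{0,\pm1\}$ are at mutual distance greater than $1$.

Let $(j_1,\sigma_1),\dots,(j_k,\sigma_k)$ be independent and uniformly distributed on $\{1,\dots,N\}\times\{\pm1\}$. We write $\mathbf P$ and $\mathbf E$ for the corresponding probability and expectation, and consider the random frequency $Z=\sum_{i=1}^k\sigma_i\eta_{j_i}$. Choose $u_j\in\mathbb C$ with $|u_j|=1$ and $u_j\F\mu(\eta_j)=\phi(2j)\ge\ell$. The real function
\[
F=\frac1{2N}\sum_{j=1}^N(u_je_{\eta_j}+\overline{u_j}e_{-\eta_j})
\]
satisfies $\E F\ge\ell$. Using Jensen's inequality and expanding $F^k$, we find
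\[
\ell^k\le\E(F^k)\le\mathbf E|\F\mu(Z)|.
\]
Hence $|\F\mu(Z)|\ge\ell^k/2$ with probability at least $\ell^k/2$.

Call a position $i$ \emph{repeated} if $j_i\in\{j_1,\dots,j_{i-1}\}$. Given the earlier choices, this has probability at most $k/N$. So the probability of more than $\epsilon k$ repeated positions is at most $2^k(k/N)^{\epsilon k}$. Let $\mathcal E$ be the event that $|\F\mu(Z)|\ge\ell^k/2$ and at most $\epsilon k$ positions are repeated. By \eqref{eq:small}, we have $\mathbf P(\mathcal E)\ge\ell^k/4$.

Let $U$ be a ball of radius $1/2$. Suppose that we know the set $I$ of repeated positions and the pairs $(j_i,\sigma_i)$ for $i\in I$. The remaining $j_i$ are distinct, so by the separation noted above the condition $Z\in U$ determines the remaining pairs up to their order. Hence
\[
\mathbf P(\mathcal E\cap\{Z\in U\})\le\sum_{|I|\le\epsilon k}\frac{(2N)^{|I|}k^{k-|I|}}{(2N)^k}\le2^k(k/N)^{(1-\epsilon)k}.
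\]
It follows that a maximal $(1/2)$-separated set of values taken by $Z$ on $\mathcal E$ has at least $\frac14(\ell/2)^k(N/k)^{(1-\epsilon)k}$ points. On the balls of radius $\ell^k/(4D)$ around these points, we have $|\F\mu|\ge\ell^k/4\ge e^{-ct}$. For large $t$ these balls are disjoint, and they lie in $\{|\xi|\le e^t\}$ because $|Z|\le kr^{2N}\le ke^{2t/3}$. Adding their volumes, we obtain
\[
\underline R(c\,;\mu)\ge\frac ch\left((1-\epsilon)\log\frac h{3c\log r}-(d+1)h-\log2\right).
\]
Letting $c\to+0$ and then $\epsilon\to0$ completes the proof of Theorem \ref{th:A}.\qed

\subsection{Proof of Corollary \ref{cor:dim}}
Put $q=2k$ and
\[
\Delta_q=d-\dim_2\mu^{*k}=\varlimsup_{t\to\infty}\frac1t\log\int_{|\xi|\le e^t}|\F\mu|^q\,d\xi\ge0.
\]
We must show $\Delta_q^{1/q}\to\ell$. Clearly $\Delta_q\ge R(c\,;\mu)-qc$ for every $c>0$. If $0<\rho<\ell$, then Theorem \ref{th:A} with $c=\rho^q$ gives
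\[
\Delta_q\ge q\rho^q\left(\frac{\log(1/\rho)}{\log(1/\ell)}-1+o(1)\right).
\]
So $\varliminf\Delta_q^{1/q}\ge\ell$. For the opposite inequality, divide the range of $|\F\mu|$ at the values $e^{-c_jt}$, where $c_j=jd/(qJ)$ for $0\le j\le J$. This gives
\[
\Delta_q\le\max\Bigl\{0,\ \max_{1\le j\le J}\bigl(R(c_j;\mu)-qc_j\bigr)+d/J\Bigr\}.
\]
Let $\rho\in(\ell,1)$ and $h=\log(1/\rho)$. For large $q$, the estimate \eqref{eq:upper} applies to all $c\le d/q$ and gives $R(c\,;\mu)-qc\le(c/h)\log(A\rho^q/c)\le A\rho^q/h$. Letting $J\to\infty$, we get $\Delta_q\le A\rho^q/h$. So $\varlimsup\Delta_q^{1/q}\le\ell$.\qed

\subsection{Proof of Theorem \ref{th:B}}
If (ii) holds, then $R(c\,;\mu)\le\kappa c$. Also $(\F\mu)^k$ is integrable for $k>\kappa$, so (iii) follows by Fourier inversion. Obviously (iii) implies (iv). It remains to prove (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i). Note that (i) holds if and only if $L^\alpha\phi(L)$ is bounded on $L\ge1$ for some $\alpha>0$.

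\subsubsection*{The implication {\rm(i)}$\Rightarrow${\rm(ii)}}
We follow the proof of the upper bound above, but let the threshold depend on the length of the range of scales. Put $\beta=\min\{\alpha/5,1\}$ and
\[
H(n,L)=\{\xi\in\real^d\mid Y_{n+j}(\xi)\le4j^\beta\,Y_n(\xi)\mbox{ for all }1\le j\le L\}.
\]
We claim that there is $\gamma>0$ such that
\begin{equation}\label{eq:H}
\N_n(H(n,L)\cap Q)\le(2L)^\gamma\qquad\mbox{for all $n\ge0$, $L\ge1$ and $Q\in\Xi_{n+L}$.}
\end{equation}
Write $L'=\lceil\sqrt L\,\rceil$ and $\delta_L=L^{-\beta}/4$. Since $\phi(L')=O(L^{-\alpha/2})$ and $2\beta<\alpha/2$, there is $L_0\ge1$ such that
\[
2^{-L'}<\delta_L,\qquad\phi(L')\le\delta_L^2/8,\qquad4L'\le L^{2/3}\qquad\mbox{for $L>L_0$.}
\]
Take $\gamma\ge3(d+2)$ with $2^\gamma\ge\max\{r^{dL_0},4^{d+2}C_1\}$. Then \eqref{eq:H} is trivial for $L\le L_0$, and we proceed by induction on $L$. For $L>L_0$ we have
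\[
H(n,L)\subset G(n,n+L,\delta_L)\cap H(n,2L').
\]
By Lemma \ref{lm:B}, the set $H(n,L)\cap Q$ meets at most $C_1(4L)^{d+2}\le2^\gamma L^{\gamma/3}$ cubes of $\Xi_{n+2L'}$. By the induction hypothesis, in each of them it meets at most $(4L')^\gamma\le L^{2\gamma/3}$ cubes of $\Xi_n$. This proves \eqref{eq:H}.

Let $0<\delta\le1$ and $E=\{\xi\in\real^d\mid|\F\mu(\xi)|\ge\delta\}$. Choose a positive integer $N=O(\delta^{-1/\alpha})$ with $\phi(N)<\delta$, so that $\N_N(E)\le2^d$. To each $\xi\in E$ we associate integers $0=n_0<\dots<n_k=N$. This time $n_i$ is the least $n\in(n_{i-1},N]$ with
\[
Y_n(\xi)>2(n-n_{i-1})^\beta\,Y_{n_{i-1}}(\xi),
\]
and $n_i=N$ if there is none. Put $L_i=n_i-n_{i-1}$. The minimality of $n_i$ and the inequality $Y_{n_i}\le2Y_{n_i-1}$ show that $\xi\in H(n_{i-1},L_i)$ for $1\le i\le k$. Moreover
\[
\prod_{i<k}(2L_i)^\beta\le\prod_{i<k}2L_i^\beta\le\frac{Y_{n_{k-1}}(\xi)}{Y_0(\xi)}\le\frac1\delta,
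\]
that is, $\prod_{i<k}(2L_i)\le T:=\delta^{-1/\beta}$. So, by \eqref{eq:H}, the set of those $\xi\in E$ that produce a given sequence meets at most $2^dT^\gamma(2N)^\gamma$ cubes of $\Xi_0$.

The sequence is determined by $(L_1,\dots,L_{k-1})$. The sum of $\prod_i(2L_i)^{-2}$ over all finite sequences of positive integers equals $\sum_{j\ge0}(\pi^2/24)^j<2$, and each sequence that occurs contributes at least $T^{-2}$. So at most $2T^2$ sequences occur. We conclude that
\[
\Leb\,E\le\N_0(E)\le2^{d+1}T^{\gamma+2}(2N)^\gamma=O(\delta^{-\kappa}),\qquad\kappa=\frac{\gamma+2}\beta+\frac\gamma\alpha.
\]

\subsubsection*{The implication {\rm(iv)}$\Rightarrow${\rm(i)}}
Suppose that (i) fails and fix $k\ge1$. We show that $\nu=\mu^{*k}$ is singular by testing it against an average of characters with lacunary frequencies. This device is classical for Riesz products. Large Fourier coefficients along lacunary sequences were also used recently for Bernoulli convolutions with quartic Salem parameters in \cite{CFMZ}; see also \cite{OA}. Our task is to bound the variance of the average without any arithmetic information.

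Put $\psi=\phi^k$. For the rest of the proof we replace $\Omega$ by $\Omega^k$, the partitions by their $k$-fold products, and $X$ by the sum of its $k$ independent copies, which has law $\nu$. We keep the notation $e_\eta$, $P_n$, $\E$ and $\|\cdot\|$. By independence, \eqref{eq:high} and \eqref{eq:low} give, for $n\ge0$,
\begin{equation}\label{eq:prod}
|P_ne_\eta|\le\psi(L)\ \mbox{ if $|\eta|\ge r^{n+L}$},\qquad\|e_\eta-P_ne_\eta\|\le kD|\eta|r^{-n}\ \mbox{ for all $\eta$.}
\end{equation}
For $n<0$ we set $P_n=P_0=\E$.

Fix $0<\epsilon\le1/4$. The sequence $L^\epsilon\psi(L)$ is unbounded. Taking the indices at which it reaches a new maximum, we find arbitrarily large $N$ such that
\begin{equation}\label{eq:record}
\psi(N)\ge N^{-\epsilon}\quad\mbox{and}\quad\psi(L)\le(N/L)^\epsilon\psi(N)\ \mbox{ for $1\le L\le N$.}
\end{equation}
For such $N$ and $0\le j<N$, let $g_j=u_je_{\zeta_{j+1}}$, where $|u_j|=1$ is chosen so that $\E g_j=\psi(j+1)\ge\psi(N)$. Put $F=N^{-1}\sum_{j<N}g_j$. To estimate its variance, we write
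\begin{equation}\label{eq:dec}
g_j-\E g_j=\sum_L(P_{j-L}-P_{j-2L})g_j+\sum_{s\ge-1}(P_{j+s+1}-P_{j+s})g_j,
\end{equation}
where $L$ runs over the powers $1,2,4,\dots$ of $2$ that do not exceed $N$.

Fix $L$ in the first sum. The term vanishes if $j<L$. Otherwise \eqref{eq:prod} and \eqref{eq:record} give
\begin{align*}
\|(P_{j-L}-P_{j-2L})g_j\|^2&=\|P_{j-L}g_j\|^2-\|P_{j-2L}g_j\|^2\le\psi(L)^2-\psi(N)^2\\
&\le\bigl((N/L)^{2\epsilon}-1\bigr)\psi(N)^2\le4\epsilon(N/L)^{1/2}\psi(N)^2.
\end{align*}
In the last step we used $y^{4\epsilon}-1\le4\epsilon y$ for $y\ge1$. The terms whose indices $j$ lie in one residue class modulo $L$ are mutually orthogonal. Hence
\[
\Bigl\|\frac1N\sum_{j<N}(P_{j-L}-P_{j-2L})g_j\Bigr\|\le(L/N)^{1/2}\cdot2\sqrt\epsilon\,(N/L)^{1/4}\psi(N)=2\sqrt\epsilon\,(L/N)^{1/4}\psi(N).
\]
The sum of the right hand side over $L$ is at most $13\sqrt\epsilon\,\psi(N)$.

Next fix $s$ in the second sum of \eqref{eq:dec}. The terms with different $j$ are mutually orthogonal, and each has norm at most $kDr^{1-s}$ by \eqref{eq:prod}. So their average has norm at most $kDr^{1-s}N^{-1/2}$. Since $\psi(N)\ge N^{-1/4}$, we obtain for large $N$
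\[
\|F-\E F\|\le13\sqrt\epsilon\,\psi(N)+2kDr^2N^{-1/2}\le14\sqrt\epsilon\,\psi(N).
\]

Write $F=f(X)$, where $f(x)=N^{-1}\sum_{j<N}u_j\exp(-\sqrt{-1}\,\zeta_{j+1}\cdot x)$, and let $U=\{x\in\real^d\mid|f(x)|\ge\psi(N)/2\}$. As $\E F\ge\psi(N)$, Chebyshev's inequality gives
\[
\nu(\real^d\setminus U)\le784\,\epsilon.
\]
Let $\lambda$ be the standard Gaussian measure on $\real^d$. Since $|\zeta_i-\zeta_j|\ge r^{\max\{i,j\}-2}$ whenever $|i-j|\ge2$, we have
\[
\int|f|^2\,d\lambda\le\frac1{N^2}\sum_{i,j=1}^N\exp(-|\zeta_i-\zeta_j|^2/2)=O(1/N).
\]
Hence $\lambda(U)=O(N^{-1}\psi(N)^{-2})=O(N^{-1/2})$, which is less than $\epsilon$ for large $N$. As $\epsilon$ is arbitrary, $\nu$ is singular with respect to $\lambda$, and so with respect to the Lebesgue measure. This completes the proof of Theorem \ref{th:B}.\qed

\end{document}
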